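\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\half}{\frac{1}{2}}

\begin{document}

\title{Sylvester's Problem and Affinely Regular Polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we solve the polygonal version of Sylvester's four point problem. Among convex polygons with at most $n$ vertices, the probability that four uniform random points are in convex position is largest for the affinely regular $n$-gons, and only for them. The same is true for five points. In fact, these probabilities have no other critical points on the space of convex $n$-gons. The proof counts sign changes, in the spirit of the discrete six vertices theorem. We also prove two conjectures of Craizer, Teixeira and da Silva. The space of convex equal-area $n$-gons is connected, being diffeomorphic to $\R^{n-5}$. An equal-area $n$-gon with a prescribed vertex can be inscribed in every smooth oval when $n$ is odd, but not when $n$ is even.
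\end{abstract}

\maketitle

\section{Introduction}

An \emph{ear} of a convex polygon is a triangle spanned by three consecutive vertices, and the polygon is \emph{equal-area} if its ears all have the same area (\cite{Harel}). The simplest examples are the \emph{affinely regular polygons}, the images of regular polygons under invertible affine maps. Craizer, Teixeira and da Silva used equal-area polygons as a discrete model for the affine geometry of ovals (\cite{CTS}). They obtained a six vertices theorem, and an isoperimetric inequality in which the affinely regular polygons take the place of the ellipses. Polygonal inequalities with the same extremals are known for the areas of the ears (\cite{Renyi},\cite{Gronchi}) and for the volume product (\cite{Meyer}). All these functionals are built from a few consecutive vertices at a time.

Here we consider a classical affine invariant that is not of this local type. Let $p_N(K)$ be the probability that $N$ independent uniform points of a convex domain $K$ are in convex position. Sylvester asked for the extreme values of $p_4$. Blaschke showed in 1917 that triangles give the minimum and ellipses the maximum (\cite{Blaschke}), and Marckert proved the same for $p_5$ (\cite{Marckert}). The value of $p_4$ for regular polygons was computed by Alikoski (\cite{Alikoski}). Our main result, theorem \ref{main}, says that for every convex polygon $K$ with at most $n$ vertices
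$$
p_4(K)\leq p_4(R_n),\qquad p_5(K)\leq p_5(R_n),
$$
where $R_n$ is the regular $n$-gon. Equality holds only for affine images of $R_n$. The upper bounds of Blaschke and Marckert are the limits of these inequalities as $n\to\infty$. Their proofs use Steiner symmetrization, which also settles the case of quadrilaterals. In general, however, symmetrization creates new vertices, and we know of no earlier proof of either inequality for any $n\geq5$.

In section \ref{section:Critical} we show that, although $p_4$ and $p_5$ are not local, their critical polygons satisfy local equations once they are placed in isotropic position. For $p_4$ these equations are a special case of the discrete Lagrange top of Bobenko and Suris (\cite{Bobenko}), namely a discrete spherical pendulum. Nothing from that theory is needed, but it suggested the next step, which is modeled on Puiseux's classical bound for the apsidal angle of the pendulum.

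In section \ref{section:Signs} we attach to a critical polygon a sequence that vanishes only if the polygon is regular, and we estimate its number of sign changes from both sides. For $p_4$ this number must be at least four and less than four. For $p_5$ it must be at least six and less than six. So the sequence vanishes, and the main theorem follows in section \ref{section:Isoperimetric}.

Finally, in section \ref{section:EqualArea} we return to equal-area polygons and prove the two conjectures of \cite{CTS}. The first says that the space ${\mathcal T}_n$ of convex equal-area $n$-gons is connected. We show that it is diffeomorphic to $\R^{n-5}$, again by proving that a functional has only one critical point. Morse theory was used in a similar way for centro-affine polygons by Tabachnikov (\cite{Tabach}). The second conjecture concerns equal-area polygons inscribed in an oval, and we confirm both its odd and its even part.

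\section{Review of some concepts of random points in convex domains}

In this section we fix notation and state the known results that we use. We write $[a,b]$ for the determinant of two vectors and $J$ for the rotation by $\pi/2$, so that $[a,b]=Ja\cdot b$. The area of the convex domain $K$ is $A$.

\paragraph*{Random triangles} Let $T$ be the area of the triangle spanned by three independent uniform points of $K$, divided by $A$. Then
\begin{equation}\label{p4p5}
p_4=1-4\,\E T,\qquad p_5=1-10\,\E T+10\,\E T^2
\end{equation}
(see \cite{Buchta} for general identities of this kind). The first formula is clear. For the second, let $Y\in\{0,1,2\}$ be the number of non-vertices among five points, so that $1-p_5=\E Y-\E\binom{Y}{2}$. The area of the convex hull of four points is half the sum of the areas of the four triangles they span. Hence $\E Y=10\,\E T$, while $\E\binom Y2=10\,\E T^2$.

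\paragraph*{Isotropic position} The domain $K$ is \emph{isotropic} if a uniform point of $K$ has mean zero and the identity as covariance matrix. Every $K$ has an isotropic affine image. By \cite[Theorem 4.1]{KLS}, an isotropic $K$ satisfies
\begin{equation}\label{radii}
\{|x|\leq\sqrt2\}\subset K\subset\{|x|\leq2\sqrt2\}.
\end{equation}

\paragraph*{Pairs of points} Write a line as $\{x\cdot\nu=p\}$, with $\nu=(\cos\theta,\sin\theta)$ and $0\leq\theta<\pi$. If two points $x',x''$ have arc-length coordinates $s',s''$ on the line joining them, then $dx'dx''=|s'-s''|\,ds'ds''dp\,d\theta$ (\cite{Santalo}).

\paragraph*{The smallest ear} The smallest ear of a convex $n$-gon has area at most
\begin{equation}\label{ear}
\frac4n\sin^2\left(\frac\pi n\right)A,
\end{equation}
which is the value for the regular $n$-gon (\cite{Renyi},\cite{Gronchi}). For $n=4$ this is obvious, since two opposite ears fill the polygon.

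\paragraph*{Sign changes} The sign changes of a periodic sequence are counted cyclically over one period, after deleting the zero terms. Their number is even.

\section{Critical polygons}\label{section:Critical}

\subsection{Basic definitions}

Consider the affine invariant
$$
F_\beta(K)=\E T-\tfrac23(1-\beta)\,\E T^2,\qquad \beta\in\{1,-\tfrac12\}.
$$
By \eqref{p4p5}, $p_4=1-4F_1$ and $p_5=1-10F_{-1/2}$. A convex $n$-gon is \emph{critical} if the derivatives of $F_\beta$ with respect to all its vertices vanish.

Throughout sections \ref{section:Critical} and \ref{section:Signs}, $K$ is an isotropic convex $n$-gon with vertices $P_1,\dots,P_n$ in counterclockwise order. As in \cite{CTS}, indices are taken modulo $n$, with integers for the vertices and half-integers for the edges. When an index $j$ is fixed we omit it, and the subscripts $\pm$ stand for $j\pm\half$. On an edge we put
$$
v=P_+-P_-,\quad m=\tfrac12(P_-+P_+),\quad t=[m,v]=[P_\pm,v],\quad \rho=m\cdot v,
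$$
and at a vertex
$$
D=[v_-,v_+],\quad w=\frac{v_-+v_+}{D},\quad \tau=\frac{t_-+t_+}{2},\quad y=[P,w]=\frac{2\tau}{D}.
$$
Thus $D$ is twice the area of the ear, $\sum t=2A$, and $[v_-,w]=[w,v_+]=1$. It follows that on each edge
\begin{equation}\label{defe}
w_-+w_+=e\,v,\qquad e=[w_-,w_+].
\end{equation}
We have $e>0$, since $eD_-D_+$ is twice the area of the convex hull of four consecutive vertices.

The distance from the origin to the line of an edge is $h=t/|v|$. The affine function $x\mapsto[P-x,w]$ vanishes at the vertex $P$ and equals $1$ at its two neighbors. So it is nonnegative on $K$, it has mean $\frac23$ on the ear, and it is at least $1$ on the rest of $K$. Its mean on $K$ is $y$, and $y/|w|$ is the distance from the origin to a support line. Using \eqref{radii} we obtain
\begin{equation}\label{lower}
h^2\geq2,\qquad y^2\geq2|w|^2,\qquad y\geq\tfrac23.
\end{equation}

\subsection{The first variation}

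For $x\in\R^2$, let $\varphi_r(x)$ be the $r$-th moment of $T$ when one vertex of the triangle is fixed at $x$, and define
$$
\varphi=\tfrac32A^2\varphi_1-(1-\beta)A^2\varphi_2 .
$$
We have $\E T^r=A^{-3-r}\iiint_{K^3}(\mathrm{area})^r$. Hence, when $\partial K$ moves with outer normal velocity $f$, the derivative of $F_\beta$ is
\begin{equation}\label{variation}
\frac{2}{A^3}\int_{\partial K}(\varphi-C)f\,ds,
\end{equation}
where the constant $C$ comes from the derivative of $A$. The next lemma is the reason why the problem becomes local.

\begin{lemma}\label{Hessian}
The function $\varphi$ is of class $C^2$, and at each $x\in\partial K$ its Hessian is $\beta I+Jx\otimes Jx$.
\end{lemma}

\begin{proof}
Let $\sigma(\theta,p)$ be the length of the chord of $K$ on the line $\{x\cdot\nu=p\}$. If $x',x''$ lie on this line, then $|[x'-x,x''-x]|=|s'-s''|\,|x\cdot\nu-p|$. Integrating in $s'$ and $s''$ gives
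$$
2A^3\varphi_1(x)=\frac16\int_0^\pi\int_\R|x\cdot\nu-p|\,\sigma(\theta,p)^4\,dp\,d\theta .
$$
The function $\sigma$ is bounded, and it is continuous in $p$ for all but finitely many $\theta$. So this integral is of class $C^2$ in $x$, with Hessian
$$
\frac13\int_0^\pi\sigma(\theta,x\cdot\nu)^4\,\nu\otimes\nu\,d\theta .
$$
If $x\in\partial K$, almost every chord through $x$ ends at $x$. In polar coordinates centered at $x$, the last expression therefore equals
$$
\frac43\int_KJ(x'-x)\otimes J(x'-x)\,dx'=\frac{4A}{3}\,(I+Jx\otimes Jx).
$$
On the other hand, $[x'-x,x''-x]=[x',x'']+[x,x'-x'']$, and isotropy gives
\begin{equation}\label{phi2}
\varphi_2(x)=\frac{1+|x|^2}{2A^2}.
\end{equation}
The lemma follows by combining the two Hessians.
\end{proof}

\begin{proposition}\label{EulerLagrange}
If $K$ is critical, there is a constant $k>0$ such that on every edge
\begin{align}
\beta|v|^2+t^2&=k,\label{EL1}\\
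\tfrac k2\,(w_+-w_-)&=\beta Jv-t\,m.\label{EL2}
\end{align}
Moreover, $\varphi=C+k/12$ at every vertex.
\end{proposition}

\begin{proof}
Parameterize an edge by $m+sv$, $|s|\leq\half$. By lemma \ref{Hessian}, $\varphi(m+sv)$ is a quadratic polynomial in $s$ with second derivative $k'=\beta|v|^2+t^2$. By \eqref{lower}, $k'=|v|^2(\beta+h^2)>0$.

By moving the line of this edge alone, we can take for $f$ in \eqref{variation} any function that is affine on the edge and zero on the others. So $\varphi-C$ is orthogonal to $1$ and $s$, which means that
$$
\varphi(m+sv)=C+k'\left(\frac{s^2}{2}-\frac1{24}\right).
$$
The value at both endpoints is $C+k'/12$. Hence $k'$ has the same value $k$ on all edges.

Differentiating at the endpoints, we find $\nabla\varphi\cdot v_\pm=\mp k/2$ at each vertex, that is, $\nabla\varphi(P)=-\frac k2Jw$. Integrating the Hessian along an edge gives
$$
\nabla\varphi(P_+)-\nabla\varphi(P_-)=\beta v+t\,Jm .
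$$
Applying $J$ to this equation we get \eqref{EL2}.
\end{proof}

\subsection{Consequences of the equations}

From now on $K$ is critical.

\begin{lemma}\label{constants}
There is a constant $\lambda>0$ such that at every vertex
\begin{equation}\label{lambda}
\lambda=\beta\,w\cdot v_\pm+y\,t_\pm=\frac{k+\beta\,v_-\cdot v_++t_-t_+}{D}=\frac D2\left(\beta|w|^2+y^2\right).
\end{equation}
On every edge, $ke=2\lambda-t$ and
\begin{equation}\label{differences}
|w_+|^2-|w_-|^2=-\frac{2et\rho}{k},\quad y_+-y_-=\frac{2\beta\rho}{k},\quad\frac1{D_+}-\frac1{D_-}=\frac{\beta\rho}{\lambda k}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL1}, the expressions in \eqref{lambda} agree at each vertex $P_i$. Call their common value $\lambda_i$. It is positive by \eqref{lower}.

On an edge, \eqref{EL2} gives $v\cdot(w_+-w_-)=-2t\rho/k$. Together with \eqref{defe}, this proves the first formula in \eqref{differences}. Writing $P_\pm=m\pm v/2$ and using \eqref{defe} and \eqref{EL2}, we get
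$$
y_+-y_-=[m,w_+-w_-]=\frac{2\beta\rho}{k},\qquad y_++y_-=et+1 .
$$
Hence
$$
\lambda_+-\lambda_-=\beta\,v\cdot(w_+-w_-)+t(y_+-y_-)=0,
$$
so $\lambda$ is constant. Adding instead of subtracting gives $2\lambda=\beta e|v|^2+t(et+1)=ke+t$. Finally,
$$
\frac{2\lambda}{D_+}-\frac{2\lambda}{D_-}=\beta(|w_+|^2-|w_-|^2)+(y_++y_-)(y_+-y_-)=\frac{2\beta\rho}{k},
$$
which is the last formula in \eqref{differences}.
\end{proof}

We now define a sequence $u_j$, $j\in\half\Z$, with $2n$ terms in each period:
$$
u=\tfrac\lambda2\,(t_+-t_-)\ \text{ at a vertex},\qquad u=\beta\rho\ \text{ on an edge}.
$$
If $u$ vanishes identically, then $K$ is regular. Indeed, in that case $t$ is constant, so $K$ is equilateral by \eqref{EL1}. Also $|P_+|^2-|P_-|^2=2\rho=0$, so $K$ is inscribed in a circle.

\begin{lemma}\label{recurrence}
At every vertex,
\begin{equation}\label{energy}
\beta\,P\cdot(v_-+v_+)=\lambda(t_+-t_-).
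\end{equation}
Moreover $u_-+u_+=\kappa u$ at every index, where
$$
\kappa=2\left(1-\frac\tau\lambda\right)\ \text{ at a vertex},\qquad
\kappa=\frac{\lambda D_+}{k}\left(1-\frac{\tau_-}\lambda\right)\ \text{ on an edge}.
$$
\end{lemma}

\begin{proof}
At a vertex we have $P=(t_+v_--t_-v_+)/D$. By \eqref{lambda}, the left side of \eqref{energy} is then $t_+(\lambda-yt_-)-t_-(\lambda-yt_+)$, which proves \eqref{energy}. Using also \eqref{EL1},
$$
u_-+u_+=\beta\,P\cdot(v_-+v_+)+\tfrac\beta2\left(|v_+|^2-|v_-|^2\right)=(\lambda-\tau)(t_+-t_-)=\kappa u.
$$
On an edge, \eqref{differences} shows that $2\lambda/D-y=2(\lambda-\tau)/D$ has the same value at both endpoints. Therefore
$$
u_-+u_+=\lambda(\tau_+-\tau_-)=\lambda(\lambda-\tau_-)D_+\left(\frac1{D_+}-\frac1{D_-}\right)=\kappa u. \qedhere
$$
\end{proof}

\section{Counting sign changes}\label{section:Signs}

In this section we assume that $n\geq4$ and prove that $u$ vanishes.

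\subsection{Comparison with the second harmonic}

Interlace the vectors $w$ and $v$ by setting $X=w$, $c=D$ at a vertex, and $X=v$, $c=e$ on an edge. Then at every index
$$
[X_-,X]=[X,X_+]=1,\qquad X_-+X_+=cX,\qquad c>0 .
$$
We regard $X_j$ as a complex number. Its argument $\theta_j$ is strictly increasing, and it increases by $2\pi$ in one period.

\begin{lemma}\label{interpolation}
There are a continuous $2\pi$-periodic function $U$ and numbers $\omega_j>0$ with the following properties:
\begin{itemize}
\item $U(\theta_j)$ is a positive multiple of $u_j$;
\item $U''+4U=0$ away from the points $\theta_j$;
\item the jump of $U'$ at $\theta_j$ is $\beta\omega_jU(\theta_j)$.
\end{itemize}
\end{lemma}

\begin{proof}
At each index put $a=|X_+|^2-|X_-|^2$ and $b=1/c_+-1/c_-$. By \eqref{EL1} and lemma \ref{constants}, at a vertex
$$
-\beta a=2\tau(t_+-t_-),\qquad b=\frac{t_+-t_-}{k\,e_-e_+},
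$$
and on an edge
$$
-\beta a=\frac{2et}{k}\,\beta\rho,\qquad b=\frac{\beta\rho}{\lambda k}.
$$
Thus $-\beta a_j$ and $b_j$ are both positive multiples of $u_j$.

To the interval $[\theta_j,\theta_{j'}]$, where $j'=j+\half$, assign the complex number
$$
Z=\frac{X_j^2}{c_{j'}}+\frac{X_{j'}^2}{c_j}-X_jX_{j'} ,
$$
and on this interval define $U(\theta)=-\beta\,\mathrm{Im}\,(Z\exp(-2\mathrm{i}\theta))$. Since $X_-+X_+=cX$, the values of $Z$ on the two intervals adjacent to $\theta_j$ are
$$
Z^\pm=\frac{X^2}{c_\pm}-\frac{X_-X_+}{c}.
$$
Their difference is $bX^2$. So $U$ is continuous, and the jump of $U'$ is $2\beta b|X|^2$. Moreover $X_\pm\overline X=X\cdot X_\pm\pm\mathrm{i}$, whence
$$
\mathrm{Im}\,(Z^\pm\overline X^{\,2})=\frac{X\cdot(X_+-X_-)}{c}=\frac a{c^2}.
$$
Therefore $U(\theta_j)=-\beta a/(c^2|X|^2)$, and the lemma follows.
\end{proof}

Multiplying the equation of $U$ by $\sin2(\theta-\alpha)$ and integrating over $(\alpha,\alpha+L)$, we obtain
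\begin{multline}\label{Sturm}
\beta\sum_{\alpha<\theta_j<\alpha+L}\omega_jU(\theta_j)\sin2(\theta_j-\alpha)\\
=U'(\alpha+L)\sin2L-2U(\alpha+L)\cos2L+2U(\alpha),
\end{multline}
where $U'$ denotes the left derivative.

\subsection{The case of four points}

\begin{proposition}\label{four}
If $\beta=1$, then $u$ vanishes identically.
\end{proposition}

\begin{proof}
Suppose that it does not. We first show that $u$ has at least four sign changes. If $u$ vanishes at all vertices, then by lemma \ref{recurrence} its values on consecutive edges are opposite and nonzero, so there are $n\geq4$ sign changes. Assume then that $t$ is not constant.

The centroid of $K$ is the origin, so Green's formula gives $\oint_{\partial K}|x|^2\,dx=0$. The mean of $|x|^2$ on an edge is $P_-\cdot P_++|v|^2/3$. By \eqref{energy}, $P_-\cdot P_+-\lambda t$ is the same on all edges, and by \eqref{EL1}, $|v|^2=k-t^2$. Since $\sum v=0$, we conclude that $\sum(\lambda t-t^2/3)\,v=0$. Summation by parts then gives
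$$
\sum_i f_iP_i=0,\qquad\sum_if_i=0,\qquad\text{where}\quad f=(t_+-t_-)\left(\lambda-\tfrac23\tau\right).
$$
By \eqref{lambda} and \eqref{lower}, $\lambda>Dy^2/2=\tau y\geq\frac23\tau$. So $f_i$ has the sign of $u_i$.

We now argue as in the discrete six vertices theorem of \cite{CTS}. If $f$ had at most two sign changes, some affine function would be positive at the vertices where $f>0$ and negative at those where $f<0$. This is impossible, because $f$ is nonzero and orthogonal to all affine functions. So $u$ has at least four sign changes.

Consequently, on the circle $\R/2\pi\Z$ the set $\{U\neq0\}$ has at least four components that contain some $\theta_j$. One of them, $(\alpha,\alpha+L)$, has length $L\leq\pi/2$. Say that $U>0$ there. Then the left side of \eqref{Sturm} is positive, while the right side is $U'(\alpha+L)\sin2L\leq0$. This contradiction proves the proposition.
\end{proof}

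\subsection{The case of five points}

For $\beta<0$ the comparison \eqref{Sturm} is reversed and gives a lower bound for the number of sign changes. The upper bound will come from lemma \ref{recurrence}. We begin with two estimates.

\begin{lemma}\label{gaps}
If $\beta=-\half$, consecutive angles $\theta_j$ differ by less than $\pi/2$.
\end{lemma}

\begin{proof}
We must show that $v_\pm\cdot(v_-+v_+)>0$ at every vertex. Let $\delta$ be the exterior angle, and suppose for instance that $v_+\cdot(v_-+v_+)\leq0$. Then $\cos\delta<0$ and $|v_+|\leq|v_-|\,|\cos\delta|$. By \eqref{radii} the interior angle is at least $\pi/3$, so $|v_-|\geq2|v_+|$. Since $|v|^2(h^2-\half)=k$ and $h_-^2\geq2$, we get $h_+^2\geq\frac{13}2$. But then
$$
|P|^2=\frac{h_-^2+h_+^2-2h_-h_+\cos\delta}{\sin^2\delta}\geq\frac{17}2,
$$
contradicting \eqref{radii}.
\end{proof}

\begin{lemma}\label{kappa}
If $\beta=-\half$, then $\kappa_j>2\cos(3\pi/n)$ for every $j$.
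\end{lemma}

\begin{proof}
Let $z=t/\sqrt k$. Then $z^2=h^2/(h^2-\half)\in(1,\frac43]$ and $|v|^2=2k(z^2-1)$. At a vertex,
$$
\frac{|v_-\cdot v_+|}{2k}\leq\sqrt{(z_-^2-1)(z_+^2-1)}\leq z_-z_+-1 .
$$
So \eqref{lambda} gives
\begin{equation}\label{lambdaD}
2\leq\frac{\lambda D}{k}\leq2z_-z_+\leq\frac83 .
\end{equation}
Let $t_*$ be the largest value of $t$. Since $2A\leq nt_*$, the bound \eqref{ear} provides a vertex with $D\leq4t_*\sin^2(\pi/n)$. Applying \eqref{lambdaD} at this vertex,
$$
\frac{t_*}{\lambda}\leq\frac{t_*D}{2k}\leq\frac83\sin^2\frac\pi n .
$$
If $n=4$, then $1-\tau/\lambda\geq-\frac13$ at all vertices. By \eqref{lambdaD}, $\kappa\geq-\frac89>2\cos(3\pi/4)$.

If $n\geq5$, then $\frac83\sin^2(\pi/n)<1$, and \eqref{lambdaD} gives $\kappa\geq2-\frac{16}3\sin^2(\pi/n)$. Put $q=\cos^2(\pi/2n)$, so that $0.9<q<1$. Then
$$
\frac{16}3\sin^2\frac\pi n=\frac{64}3\,q(1-q)<4(4q-1)^2(1-q)=2-2\cos\frac{3\pi}n ,
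$$
which completes the proof.
\end{proof}

\begin{proposition}\label{five}
If $\beta=-\half$, then $u$ vanishes identically.
\end{proposition}

\begin{proof}
Suppose that it does not, and assume first that $u$ has at most four sign changes. By lemma \ref{gaps}, between two consecutive points $\theta_j$ the function $U$ is a positive combination of its values at these points, and it changes sign at most once. So the circle splits into at most four closed arcs on each of which $U$ does not change sign. Hence we may assume that $U\geq0$ on some interval $[\alpha,\alpha+\pi/2]$.

For $L=\pi/2$, the left side of \eqref{Sturm} is nonpositive and the right side is nonnegative. So $U$ vanishes at every $\theta_j$ interior to this interval, and by lemma \ref{gaps} there is at least one such point. There $U$ is differentiable and has a local minimum, so $U=U'=0$. The equation of $U$ then forces $U\equiv0$, a contradiction.

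Thus $u$ has at least six sign changes. Split the $2n$ indices into at least six cyclically consecutive blocks, on which $u$ is alternately nonnegative and nonpositive, and not identically zero. Consider the quadratic form
$$
Q(\xi)=\sum_j\left(\kappa_j\xi_j^2-2\xi_j\xi_{j+\half}\right).
$$
If $\xi_j=x_ju_j$, with $x$ constant on each block, lemma \ref{recurrence} gives
$$
Q(\xi)=\sum_ju_ju_{j+\half}\,(x_j-x_{j+\half})^2\leq0 .
$$
These sequences $\xi$ form a space of dimension at least six. So some nonzero $\xi$ among them is orthogonal to the five Fourier modes of frequencies $0,\pm1,\pm2$ on the cycle of length $2n$. For this $\xi$ we have $\sum\xi_j\xi_{j+\half}\leq\cos(3\pi/n)\sum\xi_j^2$. Lemma \ref{kappa} now gives $Q(\xi)>0$, a contradiction.
\end{proof}

All triangles are affinely regular. So propositions \ref{four} and \ref{five} have the following consequence:

\begin{theorem}\label{critical}
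A convex $n$-gon that is critical for $p_4$ or for $p_5$ is affinely regular.
\end{theorem}

\section{An affine isoperimetric inequality}\label{section:Isoperimetric}

\begin{theorem}\label{main}
Let $K$ be a convex polygon with at most $n$ vertices, and let $\omega=2\pi/n$. Then
\begin{align*}
p_4(K)&\leq1-\frac{9\cos^2\omega+52\cos\omega+44}{9n^2\sin^2\omega},\\
p_5(K)&\leq1-\frac{5\,(15\cos^2\omega+92\cos\omega+76)}{36n^2\sin^2\omega}.
\end{align*}
In each inequality, equality holds if and only if $K$ is an affinely regular $n$-gon.
\end{theorem}

\begin{proof}
By \eqref{radii}, the isotropic convex polygons with at most $n$ vertices form a compact set in the Hausdorff metric. The continuous affine invariant $F_\beta$ therefore has a minimizer among all convex polygons with at most $n$ vertices. Let $K$ be any minimizer, placed in isotropic position, and let $n'$ be its number of vertices. Then $K$ is a critical $n'$-gon.

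Cut off a corner at a vertex $P$ by a triangle of small diameter and area $\varepsilon$. The computation that gave \eqref{variation} shows that $F_\beta$ changes by
$$
-\frac{2}{A^3}\,(\varphi(P)-C)\,\varepsilon+o(\varepsilon),
$$
which is negative by proposition \ref{EulerLagrange}. The new polygon has $n'+1$ vertices, so we must have $n'=n$. By theorem \ref{critical}, $K$ is an affinely regular $n$-gon.

It remains to evaluate $p_4$ and $p_5$ at $R_n$. Alikoski's formula (\cite{Alikoski}) is
$$
\E T=\frac{9\cos^2\omega+52\cos\omega+44}{36n^2\sin^2\omega}.
$$
The isotropic regular $n$-gon has area $A=6n\sin\omega/(2+\cos\omega)$, and \eqref{phi2} gives $\E T^2=3/(2A^2)$. Substituting in \eqref{p4p5} we obtain the stated values.
\end{proof}

By \eqref{p4p5}, the first inequality can also be read as follows:

\begin{corollary}
Among convex $n$-gons of given area, the expected area of a random triangle is smallest exactly for the affinely regular ones.
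\end{corollary}

As $n\to\infty$, the two bounds tend to the values $1-35/(12\pi^2)$ and $1-305/(48\pi^2)$ of the ellipse. The first one stays below its limit by $(2\pi^2/9+o(1))\,n^{-4}$. Our argument does not cover six or more points, for which we have no analogue of lemma \ref{Hessian}.

\section{Convex equal-area polygons}\label{section:EqualArea}

In this section $n\geq5$, and polygons are no longer assumed to be isotropic. For an equal-area polygon, the affine curvature $\mu$ of \cite{CTS} is defined by
\begin{equation}\label{mu}
v_{i-\half}+v_{i+\frac32}=(2-\mu_{i+\half})\,v_{i+\half}.
\end{equation}
It satisfies $\mu<2$. To see this, choose coordinates in which $P_i,P_{i+1},P_{i+2}$ are $(0,0),(1,0),(1,1)$. Then $P_{i+3}$ lies on the positive vertical axis, and $P_{i-1}=(\mu_{i+\half}-2,1)$. By convexity, $P_{i-1}$ lies strictly to the left of this axis.

\subsection{The space of convex equal-area polygons}

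Let ${\mathcal T}_n$ be the space of convex equal-area $n$-gons with labeled vertices, modulo affine maps. Its connectedness is conjectured in \cite[section 3.2]{CTS}.

\begin{theorem}\label{cell}
The space ${\mathcal T}_n$ is a smooth manifold diffeomorphic to $\R^{n-5}$.
\end{theorem}

\begin{proof}
Let $M$ be the set of counterclockwise convex $n$-gons with $D_i=1$ for all $i$. Suppose that $\sum\eta_i\,dD_i=2\epsilon\,dA$ at a point of $M$, for some numbers $\eta_i$ and $\epsilon$. Varying $P_i$ alone, we get
$$
(\eta_i-\epsilon)(v_{i-\half}+v_{i+\half})=\eta_{i+1}v_{i+\frac32}+\eta_{i-1}v_{i-\frac32}.
$$
Expand this by \eqref{mu} in the basis $v_{i-\half},v_{i+\half}$, and collect the two equations that involve $\mu=\mu_{i+\half}$:
$$
(2-\mu)\,\eta_{i+1}=\eta_i+\eta_{i-1}-\epsilon,\qquad(2-\mu)\,\eta_i=\eta_{i+1}+\eta_{i+2}-\epsilon .
$$
Subtracting them, we find that $\Delta_i=\eta_{i+1}-\eta_i$ satisfies
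$$
\Delta_{i-1}+(4-\mu_{i+\half})\,\Delta_i+\Delta_{i+1}=0 .
$$
Since $4-\mu>2$, an index where $|\Delta_i|$ is largest shows that $\Delta=0$. So $\eta$ is constant, and $\eta\,\mu_{i+\half}=\epsilon$ for all $i$.

The curvature is not identically zero, for otherwise the periodic sequence $v$ would be an arithmetic progression, hence constant. Taking $\epsilon=0$, we conclude that the $dD_i$ are independent. So $M$ is a manifold of dimension $n$.

Taking $\epsilon=1$, we conclude that $\mu$ is constant at each critical point of $A$ on $M$. By \eqref{mu}, a single linear map then sends each edge to the next one. This map has determinant $1$ and finite order, so it is conjugate to a rotation, and the polygon is affinely regular.

Fixing $P_1,P_2,P_3$ with $D_2=1$ identifies ${\mathcal T}_n$ with a slice of $M$ for the free action of the five-dimensional equi-affine group. Thus ${\mathcal T}_n$ is a manifold of dimension $n-5$, on which $A$ has at most one critical point. The sublevel sets of $A$ are compact. Indeed, convex polygons of bounded area that contain a fixed triangle are uniformly bounded, and the conditions $D_i=1$ prevent their edges and angles from degenerating.

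So the unique critical point is the minimum, and the gradient flow of $-A$ carries every compact set into a coordinate ball around it. In particular, ${\mathcal T}_n$ is connected. By a theorem of Brown and Stallings (see \cite{Milnor}), a manifold in which every compact set lies in an open set diffeomorphic to Euclidean space is itself diffeomorphic to Euclidean space.
\end{proof}

\subsection{Equal-area polygons inscribed in an oval}

By an \emph{oval} we mean a smooth simple closed curve $\gamma$ with positive curvature. Some such assumption is needed, because no convex polygon with more than six vertices can be inscribed in a triangle. We parameterize $\gamma$ so that $\gamma'(\theta)=r(\theta)(\cos\theta,\sin\theta)$, with $0<r_0\leq r\leq r_1$. An inscribed polygon has vertices $\gamma(\theta_i)$ and gaps $g_{i+\half}=\theta_{i+1}-\theta_i$.

\begin{lemma}\label{comparable}
For an inscribed convex equal-area polygon, the ratio $g_{i+\frac32}/g_{i-\half}$ lies between $(r_0/r_1)^2$ and $(r_1/r_0)^2$.
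\end{lemma}

\begin{proof}
Let $\Theta\in(\theta_i,\theta_{i+1})$ be the direction of $v_{i+\half}$. For $0\leq s\leq\pi$, the height of $\gamma(\Theta\pm s)$ above the tangent line at $\gamma(\Theta)$ is
$$
H=\int_0^sr(\Theta\pm s')\sin s'\,ds'.
$$
If $W$ is the corresponding width of the oval, then $r_0\sin s\leq\sqrt{H(W-H)}\leq r_1\sin s$. So on both branches, $ds/dH$ is within a factor $r_1/r_0$ of $1/\sqrt{H(W-H)}$. The chord $P_{i-1}P_{i+2}$ is parallel to $v_{i+\half}$. Hence the arcs $P_{i-1}P_i$ and $P_{i+1}P_{i+2}$ lie on opposite branches and cover the same interval of heights, and the lemma follows by integration.
\end{proof}

The next theorem was conjectured in \cite[section 3.3]{CTS}.

\begin{theorem}\label{inscribed}
If $n$ is odd, every point of every oval is a vertex of an inscribed convex equal-area $n$-gon. For each even $n\geq6$, there are an oval and a point on it for which this fails.
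\end{theorem}

\begin{proof}
On the unit circle we have $D=\Phi(g_-,g_+)$, where
$$
\Phi(g,g')=\sin g+\sin g'-\sin(g+g')=4\sin\tfrac g2\,\sin\tfrac{g'}2\,\sin\tfrac{g+g'}2 .
$$

Let $n$ be odd and fix $\theta_1$. Consider the map $(D_{i+1}-D_i)_{1\leq i<n}$ from the open simplex of gaps to $\R^{n-1}$. Deform the oval to the unit circle by replacing $r$ with $(1-s)r+s$. Since $n$ is odd, lemma \ref{comparable} makes all gaps comparable at a zero of this map. So the zeros stay in a fixed compact set during the deformation.

For the circle, the same lemma shows that the only zero is the regular polygon. There the linearization of $D_{i+1}-D_i$ is
$$
\left(\cos\tfrac{2\pi}n-\cos\tfrac{4\pi}n\right)(dg_{i+\frac32}-dg_{i-\half}),
$$
so this zero is nondegenerate. The degree is $\pm1$, and the map of $\gamma$ has a zero.

Now let $n=2l$, $l\geq3$, and take $r=1+\varepsilon\cos l\theta$ with $\varepsilon>0$ small. Center the oval at the origin, so that it is invariant under the rotation $R$ by $2\pi/l$. The derivative of $|\gamma|^2$ is a positive multiple of $\sin l\theta$. So the points farthest from the origin form a single orbit of $R$. Suppose that one of them is the vertex $P_1$ of an inscribed convex equal-area $n$-gon.

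As a function of $(\theta_{i-1},\theta_i,\theta_{i+1})$, $D_i$ is an alternating trigonometric polynomial, so it is divisible by $\Phi$. We can therefore write
$$
D_i=\Phi(g_{i-\half},g_{i+\half})\exp G_i,\qquad G_i=G(\theta_{i-1},\theta_i,\theta_{i+1}).
$$
Here $G$ has $C^1$ norm $O(\varepsilon)$, and it is unchanged when $2\pi/l$ is added to all three arguments. Put
$$
x_i=\theta_{i+2}-\theta_i-\frac{2\pi}l,\qquad\delta_i=x_i-x_{i-1}=g_{i+\frac32}-g_{i-\half},\qquad\|x\|=\max|x_i| .
$$
We have $\sum x_i=0$, so lemma \ref{comparable} gives $\|x\|=O(\varepsilon)$. Hence two consecutive gaps add up to at most $2\pi/3+O(\varepsilon)$. In this range
$$
\partial_g\log\Phi=\tfrac12\cot\tfrac g2+\tfrac12\cot\tfrac{g+g'}2\geq\tfrac12 .
$$
So the equation $D_{i+1}=D_i$ implies that $G_i-G_{i+1}=M_i\delta_i$, with $M_i\geq\half$.

The $\delta_i$ add up to zero over each parity class of indices. Hence, in each class, $G_i-G_{i+1}$ takes both a nonnegative and a nonpositive value. Also $G_{i+2}-G_i=O(\varepsilon\|x\|)$, by the invariance of $G$. It follows that $G_i-G_{i+1}=O(\varepsilon\|x\|)$ for all $i$. Therefore $\delta_i=O(\varepsilon\|x\|)$ and $\|x\|=O(\varepsilon\|x\|)$, which gives $x=0$ when $\varepsilon$ is small.

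Thus $P_{i+2}=RP_i$ for all $i$, and
$$
0=D_2-D_1=\left(|P_2|^2-|P_1|^2\right)\sin\frac{2\pi}l .
$$
So $P_2$ is also a farthest point. This is impossible, since $P_2$ lies strictly between $P_1$ and $RP_1$.
\end{proof}

\end{document}
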